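# Mechanical systems with the same orbits: Kepler's symmetries and Painlevé's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *orbits* of a mechanical system, given by a Riemannian metric and a potential, are the unparametrized curves traced by its motions. In 1894 Painlevé asked for all pairs of systems with the same orbits. Levi-Civita answered the question when there is no force. We answer it in the presence of a force, in every dimension and with no genericity assumption on the force.

In dimension at least 3, near each point of an open dense set, such a pair is of one of two kinds. Either the two Hamilton–Jacobi equations separate, by blocks, into the same relations, or both systems belong to an explicit class whose orbits obey Binet's equation, as in Kepler's problem.

The second kind contains the spatial versions of the symmetries found by Bor and Jackman. It also contains unexpected ones: the orbits of the potential $x_1^{-2}-x_2^{-2}$ in $\mathbb R^n$ are preserved by rotating the vector $(x_1^2,x_2^2)$.

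The proof uses the Schouten bracket of the two Poisson structures defined by the pair.

## 1. Introduction and statement of main results

A *system* on an $n$-manifold $M$ is a Riemannian metric $g$ together with a potential $U$, where $dU\ne0$. Its force is $F=-\nabla U$. Its *orbits* are the unparametrized regular arcs traced by the solutions of
$$\nabla_t\dot x=\kappa F,\tag{1}$$
where $\kappa$ is any real constant. The energy is $H=\frac12|\dot x|^2+\kappa U$. Allowing $\kappa\le 0$ is only a convenience: two systems sharing an open set of orbits through each point share them all (Lemma 3.1). Everything below is smooth and local.

Bor and Jackman [BJ] showed that many diffeomorphisms of the plane preserve the orbits of the Kepler problem. Pulling back by any of them gives a second system with the same orbits. *Which systems have such a partner, and what are the partners?* This is Painlevé's problem [P1].

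Some partners always exist. If $W=aU+b>0$ with $a\ne0$, then $(Wg,1/W)$ has the same orbits as $(g,U)$ [D]. It has the same momenta, and its coupling constant and energy are $-(aH+b\kappa)/a$ and $-\kappa/a$. These changes, combined with $(g,U)\mapsto(cg,aU+b)$, are the *Darboux transformations*. We describe two further constructions.

### 1.1 Separable pairs

Let $M=M_1\times\dots\times M_l$, with positions and momenta $(x_i,p_i)$. Each factor has a positive function $\lambda_i$, constant unless $\dim M_i=1$. Let $\mathbf A(t)=(A_1(t),A_2(t))$ be a pair of unknown polynomials of degrees at most $d_1,d_2$. Each factor carries either one relation
$$h(x_i,p_i)=u_1(x_i)A_1(\lambda_i)+u_2(x_i)A_2(\lambda_i),\tag{2a}$$
or, with $\lambda_i$ constant, two relations
$$h_1(x_i,p_i)=A_1(\lambda_i),\qquad h_2(x_i,p_i)=A_2(\lambda_i),\qquad\text{where }\{h_1,h_2\}=0.\tag{2b}$$
The $h$'s are quadratic forms in $p_i$. The total number of relations is $m=d_1+d_2+1$, one less than the number of unknown coefficients.

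Let $\kappa,H$ be two independent linear combinations of the coefficients of $t^{d_1}$ in $A_1$ and $t^{d_2}$ in $A_2$. Solving the relations for given $\kappa$ yields $H=\frac12|p|^2+\kappa U$. Now repeat this with combinations $\bar\kappa,\bar H$ of $A_1(0),A_2(0)$, and with the momenta $\bar p_i=p_i/\lambda_i$. If both linear problems are uniquely solvable and give positive definite metrics, we call the two systems a *separable pair*.

The case $m=1$ is Darboux's transformation. The case $d_1=0$, $\kappa=\bar\kappa=A_1$ gives Levi-Civita's metrics with common geodesics, equipped with potentials.

### 1.2 Kepler systems

Let $(N,g_N)$ be a Riemannian manifold. Primes denote derivatives by arc length $s$ along its geodesics. Fix a constant $\varepsilon$ and consider *Binet's equation*
$$y'''=\varepsilon y',\qquad y\in\mathbb R\ \text{ or }\ y\in\mathbb R^2.\tag{3}$$

A *Kepler system of rank one* is a Darboux transform of
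$$g=\frac{dy^2}{P(y)^2}+\frac{g_N}{P(y)},\qquad U=y,\tag{4}$$
where $P$ is a polynomial of degree at most 2. Its orbits are the solutions of (3), with $\varepsilon=-P_{yy}/2$, over the geodesics of $N$. For $P=y^2$, $y=1/r$ and $N$ the round sphere, this is Kepler's problem. Hooke's law and the uniform field are also of rank one.

Now let $y\in\mathbb R^2$. A polynomial $Q(y)$ of degree at most 2, with quadratic part $q$, and a constant $\delta$ define a first integral of (3):
$$I=dQ(y'')-q(y')-\varepsilon Q+\delta .\tag{5}$$
Take three of these, $I_0,I_1,I_2$, with $Q_0$ not a function of a single linear form. Let $w_i$ be the Jacobian determinant of $(Q_j,Q_k)$, for $(i,j,k)$ cyclic. Then $\sum w_iI_i=\Omega(y')+\Omega_0$, where $\Omega$ is a quadratic form and $\Omega_0$ a function, both depending on $y$. If $\det\Omega/\Omega_0$ is constant, then
$$g=\frac{w_2}{2\Omega_0}\Big(\frac{\Omega}{\Omega_0}+g_N\Big),\qquad U=-\frac{w_1}{w_2}\tag{6}$$
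is a *Kepler system of rank two*, wherever $g$ is positive definite. Its orbits are the solutions of (3) with $I_0=0$, over the geodesics of $N$. They project to conics in the $y$-plane.

**Example.** Take $U=x_1^{-2}-x_2^{-2}$ in $\mathbb R^n=\mathbb R^2\times N$, and $y=(x_1^2,x_2^2)$. Along an orbit, $y_1$ and $y_2$ are quadratic polynomials in $s$ whose discriminants have sum zero. Rotating $y$ preserves this condition. Here $\varepsilon=0$, $Q_0=y_1^2+y_2^2$, $Q_1=y_1^2-y_2^2$ and $Q_2=y_1+y_2$.

### 1.3 The classification

**Theorem 1.** *Let two systems on a manifold of dimension $n\ge3$ have the same orbits. Then each point of an open dense set has a neighborhood on which one of the following holds.*

(a) *They form a separable pair.*

(b) *They are Kepler systems of the same rank over the same manifold $N$, and*
$$\bar y=a\,(Cy+f),\tag{7}$$
*where $C$ is a constant matrix and $a,f$ are functions on $N$.*

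**Theorem 2.** (a) *The two systems of a separable pair have the same orbits.*

(b) *Two Kepler systems related by (7) have the same orbits if and only if the following hold. The metrics $g_N,\bar g_N$ have the same geodesics. Along each of these,*
$$\bar s'\propto a,\qquad 2\,\mathrm{Sch}(\bar s)=\bar\varepsilon\,\bar s'^2-\varepsilon,\qquad f'''=\varepsilon f',$$
*where $\mathrm{Sch}$ is the Schwarzian derivative. In rank two, (7) also takes $I_0=0$ to $\bar I_0=0$.*

(c) *For each $n\ge3$ and each rank, some of the pairs in* (b) *are not separable.*

Throughout, $\propto$ means equality up to a nonzero constant factor.

As in Levi-Civita's theorem, the open dense set only removes points where a multiplicity or type changes. The normal forms also contain free data, which we do not classify further: the factors $M_i$ with their forms $h$, and $N$ with its metrics and the function $f$.

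For surfaces the answer is simpler. A *quadratic integral* is a first integral of (1) of the form $K(\dot x)+\kappa W(x)$, with $K$ a quadratic form.

**Theorem 3.** *For $n=2$, the systems with the same orbits as $(g,U)$ are*
$$\bar g=W_1\Big(\frac{\det g}{\det\Omega}\Big)^2\Omega,\qquad \bar U=\frac{W_2}{W_1},\qquad\text{where }\ \Omega=W_1K_2-W_2K_1,$$
*and $K_i+\kappa W_i$ are any two quadratic integrals with $W_1\Omega$ positive definite.*

### 1.4 Sketch of proof of Theorem 1

The two systems define two Poisson brackets on the space of triples (position, momentum, $\kappa$). Their Schouten bracket $T$ is invariant under the motion. By homogeneity its lowest components vanish, and the first surviving one is a bivector $\tau$ on $M$.

If $\tau=0$, the quadratic integrals supplied by the second system extend to a flat vector bundle. Kronecker's normal form for matrix pencils then yields (2).

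If $\tau\ne0$, we differentiate the vanishing components of $T$ along orbits. This shows that $g$ is a warped product with a base of dimension 1 or 2, and that the motion in the base obeys (3).

## 2. Wider context: geodesics vs orbits

The subject grew out of the transformations of Darboux [D] and Appell [Ap]. Painlevé [P1] posed the general problem and found that a partner gives rise to quadratic integrals; Lemma 3.1 is essentially his. He also treated two degrees of freedom [P2], and we do not claim Theorem 3 as new. Levi-Civita [LC] solved the problem without forces. See [Th] for later work and [AZ] for the history.

Pairs with forces and common geodesics appear in [MB]. Generalized Stäckel transforms [SB, BlM] relate separable systems on common invariant tori, and are close in spirit to §1.1. Separation by blocks is studied in [CR]. We know of no published classification with forces for $n\ge3$.

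Several ideas are borrowed. Comparing two symplectic structures on the space of geodesics is the method of [TM]. The Nijenhuis torsion enters as in [BM], and Kronecker's theorem as in [GZ]. The shifts of $y=1/r$ in (7) are the symmetries of [BJ].

## 3. A reminder on orbits and quadratic integrals

We write $v=\dot x$, identify vectors and covectors using $g$, and put $X\odot Y=X\otimes Y+Y\otimes X$.

**Lemma 3.1.** *Suppose two systems share the orbits with an open set of initial data $(v,\kappa)$ at each point. Then $\bar F\parallel F$. There are functions $\rho>0$, $W\neq0$ and a self-adjoint tensor $B$ such that*
$$\bar v=\rho v,\qquad\bar\kappa=W(\kappa+\langle Bv,v\rangle)$$
*takes all solutions to reparametrized solutions. Define $L$ by $\bar g=\rho^{-1}\langle L^{-1}\cdot,\cdot\rangle$. Then $\bar p=L^{-1}p$, $\ \bar H=\frac\rho2\langle L^{-1}v,v\rangle+\bar\kappa\bar U$, $\ \det L\propto\rho W$, and*
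$$\nabla_XL=X\odot\Lambda-F\odot LBX,\qquad\Lambda=\tfrac12L\nabla\log\rho.\tag{8}$$

*Proof.* Let $\Delta=\bar\nabla-\nabla$. Comparing accelerations gives $\Delta(v,v)+\kappa F\in\operatorname{span}(v,\bar F)$. For $n\ge3$ it follows that $\bar F=\lambda F$ and
$$\Delta(v,v)=2\psi(v)v+\langle Bv,v\rangle F$$
for a 1-form $\psi$.

For $n=2$, the orbits $z(s)$ solve a third order equation in which $z''^2$ has coefficient $3F^s/(z'F^s-F^z)$. If $F^s=0$, the coefficient of $z'^2z''$ is $5\Gamma^s_{zz}$. So $\bar F$ and $\Delta(F,F)$ are parallel to $F$, and the same formula holds.

Along a common orbit, the ratio of speeds $\rho$ satisfies $\dot\rho/\rho=-2\psi(v)$ and $\lambda\bar\kappa=\rho^2(\kappa+\langle Bv,v\rangle)$. The constancy of $\bar\kappa$ is thus a polynomial identity in $(v,\kappa)$. Its $\kappa$-coefficient is $2BF=4\psi+d\log|\lambda|$. The trace of $\Delta$ gives
$$(n+1)\psi+BF=\tfrac12d\log(\det\bar g/\det g).$$
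So $\psi$ is closed, and $\rho$ can be taken to be a function on $M$. Put $W=\rho^2/\lambda$. The two trace relations give $\det L\propto\rho W$, and (8) restates $\bar\nabla\bar g=0$. ∎

Thus $\bar\kappa$ and $\bar H$ are quadratic integrals of $(g,U)$.

**Lemma 3.2.** *Let a reversible second order flow on a circle bundle $\{\Omega(v)=\Phi\}$ over a surface preserve the volume $\varrho(y)\,dy\,d\theta$, where $\theta$ is the angle for $\Omega$. Its orbits are the geodesics of $\Phi\psi^2\Omega$ if and only if $\varrho\propto\psi\sqrt{\det\Omega}$.*

*Proof.* The condition says that the flow, taken at unit speed, preserves Liouville's volume. In that case it differs from the geodesic flow by a divergence-free field $k\,\partial_\theta$. So $k$ is independent of $\theta$, and reversibility makes it zero. Conversely, a ratio of invariant densities that depends only on position is constant. ∎

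**The orbits of Kepler systems.** Let $g=\varphi^2(\gamma+g_N)$, with $\gamma,\varphi,U$ depending only on $y$. Motions project to geodesics of $N$, and $J=\varphi^2\dot s$ is constant. In the time $s$, the point $y$ moves along geodesics of the Jacobi metric $\Phi\gamma$, with
$$\gamma(y')=\Phi:=2\varphi^2(H-\kappa U)/J^2-1.$$
For (4) this reads $y'^2=2(H-\kappa y)/J^2-P$, which gives (3).

For (6), put $I_1=\kappa/J^2$ and $I_2=H/J^2$. The level set of $(I_0,I_1,I_2)$ for (3), with $I_0=0$, is the same circle bundle. Equation (3) preserves $dy\,dy'\,dy''$, hence it preserves $dy\,d\theta/\sqrt{\det\Omega}$ on this level set. By Lemma 3.2, the two motions agree exactly when $\det\Omega/\Omega_0$ is constant.

**Geodesic force lines.** Put $S=\nabla F$. If $SF\parallel F$, then $g=dz^2+g_z$ and $U=U(z)$. Let $f=U_z$, let $(x,p)$ be positions and momenta on the levels of $U$, and let $G=|p|^2$.

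On each force line, a quadratic integral $K$ is a combination of $\kappa$ and $H$. So
$$K=\alpha(x)\kappa+\beta(x)H+p_zk_1+k_2,$$
with $k_j$ of degree $j$ in $p$, and with potential part $W=\alpha+\beta U$. The equation $\dot K=0$ becomes
$$fk_1=\langle d_xW,p\rangle,\qquad2\partial_zk_1=-\langle d\beta,p\rangle,\tag{9}$$
$$2\partial_zk_2=-\{k_1,G\},\qquad\{k_2,G\}=k_1\partial_zG-G\langle d\beta,p\rangle.\tag{10}$$

**Lemma 3.3.** (a) *Suppose $g_z=\sum\varphi_i^2dx_i^2$ along a force line, and put $\eta_i=f\varphi_i^2$. If $\partial_iW\not\equiv0$ there, then $\eta_i^2\propto(\partial_iW)^3$. This is the cube of an affine function of $U$.*

(b) *If $d_xW=0$ for both $\bar\kappa$ and $\bar H$, then $F$ is an eigenvector of $B$ and of $L$.*

*Proof.* Eliminating $k_1$ from (9) gives $2\,\partial_iW\,\partial_U\log|\eta_i|=3\,\partial_i\beta$, which is (a). In (b), $k_1=0$ for both integrals. ∎

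## 4. The geometry of the space of orbits

Fix two systems with the same orbits. The space of triples $(x,p,\kappa)$ carries their two canonical brackets $\{\,,\}$ and $\{\,,\}^-$, with Casimirs $\kappa$ and $\bar\kappa$. Their Schouten bracket is the trivector
$$T(f_1,f_2,f_3)=\sum_{\rm cyclic}\big(\{f_1,\{f_2,f_3\}^-\}+\{f_1,\{f_2,f_3\}\}^-\big).$$
Both brackets take first integrals to first integrals. So $T$ defines a *constant* trivector on the space of variations $(\delta x,\delta\kappa)$ of any motion, modulo time shifts.

Give $p$ weight 1 and $\kappa$ weight 2. Then $T$ takes polynomials to polynomials and lowers the weight by 2. Hence
$$T(dx,dx,dx)=T(dx,dx,dp)=0.\tag{11}$$
Since $\kappa=\bar\kappa/W-\langle Bv,v\rangle$ and $v=L\bar p$, we have $\{f,\kappa\}^-=-2\langle Bv,L\nabla f\rangle$ for functions $f$ on $M$. Therefore
$$\tau(\xi,\eta):=T(\xi,\eta,d\kappa)=2\langle\xi,[L,B]\eta\rangle\qquad(\xi,\eta\in T^*M).$$

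Exchanging the two systems multiplies $\tau$ by $W$. Invariance and (11) also hold relative to any Darboux transform $(Wg,1/W)$, for which $\tau$ is replaced by a constant multiple of $W\tau$.

### 4.1 The equations along a geodesic

Take a motion with $\kappa=0$. In this section $F$ denotes the normal part of the force, and dots denote covariant derivatives. Normal variations satisfy $\ddot{\delta x}=\mathcal R\,\delta x+\delta\kappa F$, where $\mathcal R$ is the Jacobi operator.

For parallel normal vectors put $x_\xi=\langle\xi,\delta x\rangle$ and $F_\xi=\langle\xi,F\rangle$, and set
$$\mathcal A(\xi;\eta,\zeta)=T(x_\xi,\dot x_\eta,\dot x_\zeta),\qquad\mathcal B(\xi,\eta,\zeta)=T(\dot x_\xi,\dot x_\eta,\dot x_\zeta),$$
$$Z(\xi,\eta)=T(x_\xi,\dot x_\eta,d\kappa),\qquad Y(\xi,\eta)=T(\dot x_\xi,\dot x_\eta,d\kappa).$$
Differentiating (11) and these definitions gives
$$\begin{aligned}
&\mathcal A(\xi;\eta,\zeta)-\mathcal A(\eta;\xi,\zeta)=-F_\zeta\,\tau(\xi,\eta),\\
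&\dot{\mathcal A}(\xi;\eta,\zeta)=\mathcal B(\xi,\eta,\zeta)+F_\zeta Z(\xi,\eta)-F_\eta Z(\xi,\zeta),\\
&\dot{\mathcal B}(\xi,\eta,\zeta)=\textstyle\sum_{\rm cyclic}\big(\mathcal A(\mathcal R\xi;\eta,\zeta)+F_\xi Y(\eta,\zeta)\big),\\
&\dot\tau(\xi,\eta)=Z(\xi,\eta)-Z(\eta,\xi),\qquad\dot Z(\xi,\eta)=Y(\xi,\eta)+\tau(\xi,\mathcal R\eta).
\end{aligned}\tag{12}$$
The first line determines $\mathcal A$, and gives $\mathcal A(\xi;\xi,\zeta)=F_\xi\tau(\xi,\zeta)$. Write $Z=\Psi+\frac12\dot\tau$ with $\Psi$ symmetric. Putting $\eta=\xi$ in the second and last equations, we get
$$\dot F_\xi\,\tau(\xi,\zeta)+\tfrac32F_\xi\,\dot\tau(\xi,\zeta)=F_\zeta\Psi(\xi,\xi)-F_\xi\Psi(\xi,\zeta),\qquad\dot\Psi(\xi,\xi)=\tau(\xi,\mathcal R\xi).\tag{13}$$

**Lemma 4.1.** *Suppose $F\wedge\dot F\ne0$ and $\tau\neq0$ on $v^\perp$. Then $\tau=mF\wedge\dot F$ on $v^\perp$, and the plane $\Pi=\operatorname{span}(F,\dot F)$ is parallel and $\mathcal R$-invariant.*

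*Proof.* Take $F_\xi=F_\zeta=0$ in (13). This shows that $\tau$ vanishes on $F^\perp$, so $\tau=F\wedge w$. Taking only $F_\xi=0$ shows that, as a quadratic polynomial in $\xi$, $\Psi=-\dot Fw+Fu$ for some vector $u$. The first equation of (13) now reduces to
$$4\dot F\wedge w+F\wedge(3\dot w+u)=0.$$
So we may take $w=m\dot F$, and then $u\equiv-3\dot w$ modulo $F$.

In the second equation of (13), compare the terms with exactly one factor outside $\Pi$. They give
$$\mathcal RF\equiv5\ddot F,\qquad m\,\mathcal R\dot F\equiv-3(m\dot F)^{\cdot\cdot}\pmod\Pi.$$

Since $F\wedge\tau=0$, we have $\mathcal A(\xi;\eta,\zeta)=F_\xi\tau(\eta,\zeta)$. Alternating the second line of (12) gives $\mathcal B=0$, because $F\wedge\dot\tau=0$. The last line gives $2Y=\ddot\tau-m(\mathcal RF\wedge\dot F+F\wedge\mathcal R\dot F)$. The third line, $\mathcal RF\wedge\tau+F\wedge Y=0$, then becomes $\ddot F+3\mathcal RF\equiv0$ modulo $\Pi$. Hence $\ddot F$, $\mathcal RF$ and $\mathcal R\dot F$ all lie in $\Pi$. ∎

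### 4.2 Dimension three

For $n=3$, let $\nu$ be the vector dual to $\tau$ and put $\mu=\langle\nu,v\rangle$. Let $\hat\Psi$ be $\Psi$ composed with the rotation of $v^\perp$ by a right angle. It is a trace-free endomorphism depending smoothly on $v\neq0$.

With $\mathcal R_0$ the trace-free part of $\mathcal R$, equations (13) read
$$\hat\Psi F=\mu\dot F+\tfrac32\dot\mu F,\qquad\dot{\hat\Psi}=\mu\mathcal R_0.\tag{14}$$
Differentiating the first one, and then using $\operatorname{tr}\hat\Psi=0$, we get
$$\hat\Psi\dot F=\mu(\ddot F-\mathcal R_0F)+\tfrac52\dot\mu\dot F+\tfrac32\ddot\mu F,\qquad4\dot\mu\,F\wedge\dot F+\mu F\wedge(\ddot F-\mathcal RF)=0.\tag{15}$$

## 5. Proofs of Theorems 1–3

### Proof of Theorem 1

We shrink to open dense subsets whenever needed. So we may assume that $\tau$ vanishes identically or nowhere. In the second case we may assume that the force has one of three types:

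- *central*: $Sv\in\operatorname{span}(v,F)$ for all $v$;
- *straight*: $SF\parallel F$, but not central;
- *curved*: $SF\not\parallel F$.

The formula for $\Delta$ shows that both systems have the same type.

**Step 1. If $\tau=0$, the pair is separable.**

Now $LB$ is self-adjoint and commutes with $L$. Substituting (8) into the Nijenhuis torsion of $L$ gives zero. By Haantjes' theorem [Ha], $M$ is a product of factors $M_i$ tangent to the eigenspaces of $L$, and each eigenvalue $\lambda_i$ is a function on $M_i$.

For $X$ tangent to $M_i$, equation (8) gives
$$\tfrac12|X|^2\nabla\lambda_i=\langle\Lambda,X\rangle X-\langle F,X\rangle LBX.$$
Suppose $\dim M_i>1$. If $F$ has a nonzero component along $M_i$, taking $X$ complex and isotropic shows that $B$ is scalar on $TM_i$. In every case the right side is parallel to $X$, so $\lambda_i$ is constant. Call $M_i$ *simple* if $B$ is scalar on it, and *double* otherwise. On a double factor the components of $F$ and $\Lambda$ vanish.

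For $X$ tangent to $M_i$ and $j\ne i$, equation (8) also gives
$$(\lambda_i-\lambda_j)\,\partial_Xg_j=2\langle\Lambda,X\rangle g_j-2\langle F,X\rangle\lambda_jB_j,\tag{16}$$
where $g_j,B_j$ are the restrictions to $TM_j$.

*A flat bundle.* For $K=H,\bar\kappa,\bar H$, let $K_j$ be the part quadratic in $p_j$. Put $\mathcal K_j=\operatorname{span}(H_j,\bar\kappa_j)$. Let $d_i$ be the differential in $x_i$ at fixed momenta. By (16), $d_iH_j$ takes values in $\mathcal K_j$, and it vanishes if $M_i$ is double.

The part of $\{H,K\}=0$ that is odd in $p_i$ vanishes separately. If $M_i$ is simple and $K_i=aH_i$, this says $d_iK=a\,d_iH$. If $M_i$ is double, it gives $d_i(K-K_i)=0$. Hence $\mathcal K_j$ depends only on $x_j$.

Choose bases $h_\alpha(x_j,p_j)$ of these spaces, $m$ forms in all. On the bundle $\mathbb R\kappa\oplus\bigoplus\mathcal K_j$ define a connection by
$$\mathcal D_iK=d_iK-a\,d_iH-b\,d_i\bar\kappa,\qquad\text{where }K_i=aH_i+b\bar\kappa_i,$$
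with $b=0$ if $M_i$ is simple. The sections $\kappa,H,\bar\kappa,\bar H$ are parallel. For $\bar H$ along a double factor, use $\bar H_i=\rho H_i/\lambda_i+\bar U\bar\kappa_i$ and $d_i\rho=d_i\bar U=0$.

The $(i,j)$ component of the curvature, applied to $K$, depends only on $K_i$ and $K_j$. If $M_i\neq M_j$ are both double it vanishes, because $\mathcal D_i-d_i$ acts within $\mathcal K_i$ and is independent of $x_j$. In all other cases $H,\bar\kappa,\bar H$ already span the possible values of $(K_i,K_j)$. So $\mathcal D$ is flat.

Let $V$ be the dual of the space of parallel sections, so that $\dim V=m+1$. Let $\phi_\alpha(x)\in V^*$ be the parallel section equal to $h_\alpha$ at $x$. If $h_\alpha\in\mathcal K_i$, then $\mathcal D_jh_\alpha=0$ for $j\ne i$, so $\phi_\alpha$ depends only on $x_i$. On a double factor, take as basis $H_i,\bar\kappa_i$ with the other coordinates frozen. These two forms Poisson commute, and their $\phi_\alpha$ are constant.

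Each point $(x,p,\kappa)$ defines a vector $\mathbf A\in V$ by evaluation, and
$$h_\alpha(x_i,p_i)=\phi_\alpha(x_i)(\mathbf A).\tag{17}$$

*The pencil.* Write $H-\kappa U=\sum c_\alpha h_\alpha$. Then $\bar H-\bar\kappa\bar U=\rho\sum c_\alpha h_\alpha/\lambda_\alpha$, where $\lambda_\alpha$ is the eigenvalue on the factor of $h_\alpha$. Let $V_\infty,V_0\subset V$ be the annihilators of $\{\kappa,H\}$ and $\{\bar\kappa,\bar H\}$. At each $x$, the $\phi_\alpha$ identify them with the hyperplanes $\sum c_\alpha\phi_\alpha=0$ and $\sum c_\alpha\phi_\alpha/\lambda_\alpha=0$ of $\mathbb R^m$. So there is an isomorphism $\mathsf t:V_\infty\to V_0$ with
$$\phi_\alpha(\mathsf t\mathbf A)=\lambda_\alpha\phi_\alpha(\mathbf A).\tag{18}$$

This map is independent of $x$. Indeed, differentiating (18) along $M_i$ shows that $(d_i\mathsf t)\mathbf A$ is killed by the $\phi_\alpha$ of all other factors. It is killed by those of $M_i$ too: by the hyperplane equation if $M_i$ is simple, and by their constancy if $M_i$ is double.

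Next, $\mathsf t$ has no complex eigenvector. By (18), an eigenvector would be killed by the $\phi_\alpha$ of all factors but one. By the hyperplane equation, that factor would be double and $c_1:c_2$ would be constant on it. This contradicts (16) with $X$ a nonzero component of $F$.

Kronecker's theorem [G] describes a linear map $\mathsf t$ without eigenvectors from a subspace of codimension 2 into $V$. The space $V$ consists of pairs of polynomials of degrees at most $d_1,d_2$, the subspace consists of the pairs of smaller degrees, and $\mathsf t$ is multiplication by $t$. Hence $V_0=\{\mathbf A(0)=0\}$. By (18), $\phi_\alpha$ is a combination of $A_1(\lambda_\alpha)$ and $A_2(\lambda_\alpha)$. So (17) is (2), after a constant change of basis on the double factors. Finally, $\bar p=L^{-1}p$.

*From now on $\tau\ne0$.*

**Step 2. A central force gives rank one.**

Here $g=dz^2+g_z$, and the shape operator $A$ of the levels of $U$ is scalar. Suppose $F$ is an eigenvector of $B$ and $L$, with $LF=l F$. Applying (8) to $\partial_z$ gives $(l-L)A=\langle\Lambda,\partial_z\rangle+fLB$ on $F^\perp$. Then $LB$ is self-adjoint and $\tau=0$, contrary to assumption.

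So by Lemma 3.3(b), some quadratic integral has $d_xW\ne0$. After a Darboux transformation we may assume $d\beta\ne0$. By Lemma 3.3(a), after adjusting signs,
$$d_xW=t\,d\beta,\qquad t=U-U_0(x)>0,\qquad G=ft^{-3/2}G_N,$$
where $G_N$ is the cometric of a metric $g_N$ independent of $z$. Thus $k_1=t^{-1/2}b$, with $b=\langle d\beta,p\rangle_N$. Equations (10) become
$$2\partial_Uk_2=-\{t^{-1/2}b,\,t^{-3/2}G_N\},\qquad\{k_2,\,t^{-3/2}G_N\}=b\,G_N\,t^{1/2}\,\partial_U(ft^{-5/2}).$$

By the first equation, $k_2$ is a polynomial in $1/t$. By the second, $f=t^{5/2}P(1/t)$ for a polynomial $P$ whose coefficients may depend on $x$. But $f^2$ is a function of $U$ alone, and $U_0(x)$ is its only finite zero or pole of odd order. So $U_0$ is constant. The same equations now give $\deg k_2\le1$ in $1/t$, and $\deg P\le2$. With $y=1/t$, the Darboux transform $(tg,y)$ is (4).

The same applies to the second system, with the same space $N$ of force lines. Over a geodesic of $N$, the map $\bar y(y,s)$ takes one Binet equation to the other. The coefficient of $y'y''$ gives $\bar y_{yy}=0$, which is (7).

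**Step 3. Reduction to dimension three.**

Let $n\ge4$ and let the force be non-central. Lemma 4.1 applies to generic $v$. Thus $\tau\wedge F\wedge v=0$ for all $v$, and $\tau$ spans a plane field $D\ni F$.

Since $\Pi$ is parallel, $\nabla_vw\in D+\mathbb Rv$ for every section $w$ of $D$. So $v\mapsto\nabla_vw$ modulo $D$ is a multiple of $v$ modulo $D$. Therefore $D$ is integrable and totally geodesic, and $D^\perp$ is integrable and umbilic. This means $g=g_\Sigma+\varphi^2g_N$ on $\Sigma\times N$, where $\Sigma$ is a surface and $U$ is a function on $\Sigma$.

For orthonormal $X,\xi\perp D$ and a vector field $w$ on $\Sigma$, the $\mathcal R$-invariance of $\Pi$ gives
$$0=\langle R(w,X)X,\xi\rangle=\pm\,\xi(w\log\varphi).$$
So we may take $\varphi$ to be a function on $\Sigma$.

For each geodesic $\gamma\subset N$, the submanifold $\Sigma\times\gamma$ is totally geodesic and tangent to $F$. The variational equation of a motion in it splits into tangent and normal parts. Projecting $T$ to the tangent part gives an invariant trivector of this 3-dimensional system, with the same $\tau$ and with property (11). The type of the force is unchanged, and §4.2 applies.

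**Step 4. A straight force is impossible.**

We work in dimension 3, along one force line. Primes denote $z$-derivatives. The shape operator $A$ has trace-free part $A_0\ne0$, and $\mathcal R=A'+A^2$.

Take $v=\partial_z+\epsilon u$. To first order in $\epsilon$, the momentum $p=g_zu$ is constant, $u'=-Au$, and the normal part of $F$ is $\epsilon fu$. Expand $\mu=\mu_0+\epsilon\mu_1$ and $\hat\Psi=\hat\Psi_0+\epsilon\hat\Psi_1$.

At lowest order, (14) gives $\hat\Psi_0=-\mu_0A_0$ and $-(\mu_0A_0)'=\mu_0(A_0'+A_0\operatorname{tr}A)$. Hence $\tau(dx_1,dx_2)\,|A_0|^2\det g_z$ is constant along the line. A Darboux transformation multiplies this quantity by a constant times $W^2$, and it must remain constant. So $\mu_0=0$.

Equations (14) and (15) now hold for $(\mu_1,\hat\Psi_1,fu)$. Put $\omega=u\wedge Au$. Then $u\wedge\mathcal Ru=\omega'+2\omega\operatorname{tr}A$, and the second equation of (15) says that
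$$\mu_1^2\,f\,\omega\sqrt{\det g_z}\quad\text{is independent of }z.$$
This is a nonzero quartic in $p$, so its linear factors are independent of $z$ up to scale. Thus, in suitable coordinates along the line,
$$g_z=\varphi_1^2dx_1^2+\varphi_2^2dx_2^2,\qquad\mu_1=m(z)(p_1+c_2p_2).$$
Put $\eta_i=f\varphi_i^2$ and $\ell=mf\varphi_1/\varphi_2=\pm\tau(dx_2,dU)$. The constancy of the quartic reads
$$\ell^2\,\partial_U(\eta_2/\eta_1)=\text{const}\ne0.\tag{19}$$

The first equation of (14) determines $\hat\Psi_1$, which is trace-free and linear in $u$. In the frame $\partial_i/\varphi_i$, the coefficient of $p_2$ in its $(2,1)$ entry is
$$(\varphi_1/\varphi_2)\,m\,\big(\log|m^3f^2/\varphi_1\varphi_2|\big)'.$$
This is constant, since $\mathcal R_0$ is diagonal. Equivalently,
$$\ell\,\partial_U\log|\ell^3\eta_2/\eta_1^2|=c.\tag{20}$$

Up to constants, a Darboux transformation replaces $\ell,\eta_i,\partial_U$ by $\ell/W,\ W^{-3/2}\eta_i,\ W^2\partial_U$. So $cW-\frac32\ell\,W_U$ is constant too, that is, $\ell_U=\frac23c$. By (19), $\eta_2/\eta_1=\ell_2/\ell$, where $\ell,\ell_2$ are linearly independent affine functions of $U$. Then (20) gives
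$$\eta_1^2\propto\ell\,\ell_2^2,\qquad\eta_2^2\propto\ell_2^4/\ell.$$
Neither is the cube of an affine function.

For $n\ge4$ the same two functions are the $\eta_i$ of the full warped product. So, in any dimension, Lemma 3.3 makes $F$ an eigenvector of $B$ and $L$. Then $\tau(\cdot,dU)=0$, contradicting $\ell\ne0$.

**Step 5. A curved force gives rank two.**

First let $n=3$. We show that $D=\nu^\perp$ contains $F$ and is totally geodesic. Write $\dot\mu=q(v)$, a quadratic form.

At $v=F$, equation (14) gives $\langle\nu,F\rangle=0$. Differentiating (14) there in a direction $u$ gives
$$-\hat\Psi u=\langle\nu,u\rangle SF-\tfrac32q(F)u\pmod F.$$
Taking the trace, $\langle\nu,SF\rangle=3q(F)$. But $q(F)=-\langle\nu,SF\rangle$, so both vanish. Hence $D=\operatorname{span}(F,SF)$, and $\hat\Psi\ne0$ at $v=F$.

For $v\in D$, equations (14) and (15) give
$$\hat\Psi F=\tfrac32qF,\qquad\hat\Psi\dot F=\tfrac52q\dot F+\tfrac32\dot qF.$$
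Suppose $F\wedge\dot F\not\equiv0$ on $D$, over some open set. Taking the trace gives $q|_D=0$, and hence $\dot q|_D=0$. Then $\hat\Psi=0$ on $D$, a contradiction. So $SD\subset D$. For $v\in D$ we therefore have $\dot F=bF$ and
$$bq+\tfrac32\dot q=0.$$

Take $v=F+\epsilon SF$, so that $b=-1/\epsilon+O(1)$. Let $\sigma$ be a 1-form with $\sigma(F)=0$ and $\sigma(SF)=1$. Then $\dot\sigma=-1$ at $v=F$. If $q|_D=c\,\sigma^j+O(\sigma^{j+1})$, the displayed equation gives $(1+\frac32j)c=0$. So $q|_D=0$. Together with $\langle\nabla_X\nu,F\rangle=-\langle\nu,SX\rangle=0$ for $X\in D$, this shows that $\nabla\nu$ vanishes on $D\times D$. Thus $g=g_\Sigma+\varphi^2ds^2$, with $U$ a function on $\Sigma$.

Now let $n\ge3$. By Lemma A.1, $g$ is a warped product. In suitable coordinates $(r,z)$ on $\Sigma$, its orbits over each geodesic of $N$ are the solutions of
$$z'=\pi/\lambda,\qquad r''=\tilde c\,\pi^2+e,\qquad\pi''=\tfrac13\tilde c_r\pi^3+e_r\pi-6b\,r'r''-2b_rr'^3.\tag{21}$$
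Here $\lambda,\tilde c,e,b$ are functions of $r$, and $c:=\tilde c\lambda^2\neq0$.

The same holds for the second system. It has the same $D$, the same $N$ and the same force lines $r=\text{const}$ in each leaf. Substitute into the equation $r''=cz'^2+e$, and compare the coefficients of $z'r'$, $z'$, $z'^2$, $r'^2$ and $r'$. This gives
$$\bar z=z_1z+z_0,\qquad\bar r=\sigma r+\sigma_0,\qquad\bar s'\propto\sigma^2,\qquad z_1^2\,\bar c(\bar r)=\sigma c(r),\tag{22}$$
where $z_0,z_1$ are constants and $\sigma,\sigma_0$ are functions on $N$.

We claim that, after affine changes of $r$ and $z$ and a rescaling of $\pi$, both systems have
$$(c,\lambda,b,e)=(\pm\tfrac34r,\ r^3,\ 0,\ e_1r+e_3r^{-3})\quad\text{or}\quad(1,\ 1,\ 0,\ e_1r+e_0).\tag{23}$$
If $\sigma$ or $\sigma_0$ is nonconstant, this is Lemma A.3.

Otherwise, over a fixed geodesic, $\kappa,H,\bar\kappa,\bar H$ divided by $J^2$ are first integrals of (21) of the form
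$$W\pi'+\alpha\pi^2+\beta\pi r'+\gamma r'^2+\delta,\tag{24}$$
with coefficients on $\Sigma$. They are even in $(r',z')$, so $B$ and $L$ preserve $D$. Since $[L,B]\ne0$ on $D$, the endomorphisms $1,L^{-1},B$ of $D$ are linearly independent. So the four vectors $(W,\alpha,\beta,\gamma)$ are independent at each point, and (23) is Lemma A.2.

In the three cases of (23), put
$$y=r^2(\cos z,\sin z),\qquad y=r^2(\cosh z,\sinh z),\qquad y=(z,\ z^2-3r).$$
Direct differentiation shows that (21) is equivalent to (3) together with $I_0=0$, for a suitable constant $\delta$. Here $\varepsilon=4e_1,\ 4e_1,\ e_1$ and $Q_0=y_1^2+y_2^2,\ y_1^2-y_2^2,\ y_1^2-y_2$, respectively. Equation (22) becomes (7).

By Lemma A.2, the integrals (24) form a space of dimension at most 5. So they are exactly the integrals (5), modulo $I_0$. Write $\kappa/J^2=I_1$, $H/J^2=I_2$ and $g=\varphi^2(\gamma+g_N)$. Comparing
$$I_2-UI_1=\frac{\gamma(y')+1}{2\varphi^2}\qquad\text{with}\qquad w_1I_1+w_2I_2=\Omega(y')+\Omega_0$$
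gives (6). The ratio $\det\Omega/\Omega_0$ is constant by §3. ∎

### Proof of Theorem 2

(a) Write the relations (2) as $\Phi_\alpha=0$, with $\mathbf A$ frozen. The $\Phi_\alpha$ Poisson commute. Their terms involving $\mathbf A$ are $m$ linear functionals on the $(m-1)$-dimensional space of pairs with vanishing top coefficients. Let $(c_\alpha)$ be the linear relation among these functionals, unique up to scale.

The Hamiltonian field of $H$ is $\sum c_\alpha X_{\Phi_\alpha}$, so $\mathbf A$ is conserved. The pairs with $\mathbf A(0)=0$ are $t$ times the pairs with vanishing top coefficients. So for the second system, $\bar c_\alpha$ is proportional to $c_\alpha/\lambda_\alpha$. Its symplectic form is $\sum\lambda_i^{-1}dp_i\wedge dx_i$, so $\bar X_{\Phi_\alpha}=\lambda_\alpha X_{\Phi_\alpha}$. The two Hamiltonian fields are therefore parallel.

(b) Orbits project to geodesics of both $g_N$ and $\bar g_N$. Substitute (7) into the barred equation (3). The coefficient of $y''$ gives $\bar s'\propto a$, that of $y'$ gives the Schwarzian condition, and what remains is $f'''=\varepsilon f'$. The converse follows from the same substitution and Lemma 3.1.

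(c) In a separable pair, $L$ is scalar on each factor and $B$ preserves the factors, so $\tau=0$.

For Kepler's problem in $\mathbb R^n$, take the map $\mathbf r\mapsto\mathbf r/(1+\mathbf b\cdot\mathbf r+cr)$ with $\mathbf b\neq0$ and $c\ne0$. Then $\bar\kappa$ is a combination of $\kappa$ and $J^2$ with nonzero coefficients, so $F$ spans an eigenspace of $B$. But $F$ is not an eigenvector of $L$, since the levels of $U$ and $\bar U$ differ. So $\tau\ne0$.

In the Example of §1.2, rotate $y$ by a small nonzero angle. The polynomials $Q_0,Q_1,Q_2,\bar Q_1,\bar Q_2$ are independent modulo constants. So $1,L^{-1},B$ are independent on the invariant $(x_1,x_2)$-plane, and $\tau\ne0$. ∎

### Proof of Theorem 3

The level set $K_i+\kappa W_i=a_i$ is the circle bundle $\Omega(v)=\Phi:=W_1a_2-W_2a_1$. Liouville's volume induces on it the invariant volume $(\det g/\sqrt{\det\Omega})\,dx\,d\theta$. By Lemma 3.2, the orbits on this level are the geodesics of
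$$\Phi\,(\det g/\det\Omega)^2\,\Omega=(a_2-a_1\bar U)\,\bar g.$$
These are orbits of $(\bar g,\bar U)$.

Conversely, given a partner, take the integrals $\bar\kappa,\bar H$. Then $\Omega=\frac12W\rho^2\bar g$, and $\det L\propto\rho W$ gives the formula up to a constant. Rescaling the two integrals removes the constant. ∎

## Appendix: The equations of the orbits

**Lemma A.1.** *Let $g=g_\Sigma+\varphi^2ds^2$ on $\Sigma\times\mathbb R$, with a curved force whose potential is a function on $\Sigma$. Let $T$ be an invariant trivector satisfying (11), with $\tau\ne0$ tangent to $\Sigma$. Then $\varphi$ can be taken independent of $s$, and the orbits are given by (21).*

*Proof.* Choose coordinates $(r,z)$ on $\Sigma$ with $F=F^z\partial_z$, and put $d=\partial_s\log\varphi$. The orbits solve $r''=C$ and $z'''=G$, where $C=C_2+dr'+e$. Here $e$ is a function of position and, with $u=(r',z')$,
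$$C_2=-\Gamma^r(u,u)+2r'\,d_\Sigma\log\varphi(u).$$
The $z'^2$ coefficient of $C_2$ is nonzero, because the force is curved.

On the 5-dimensional space of variations $(\delta r,\delta z)$ of an orbit, $T$ is dual to a constant 2-form $\Theta$. By (11), $\Theta$ has no terms $\delta r'\wedge\delta z''$ or $\delta z'\wedge\delta z''$. The terms of $\Theta'=0$ containing $\delta z''$ then force
$$\Theta=\lambda(\delta r\wedge\delta z''-\delta r'\wedge\delta z')+a_1\,\delta r\wedge\delta z'+a_2\,\delta r'\wedge\delta z+a_3\,\delta r\wedge\delta r'+a_4\,\delta r\wedge\delta z.$$
The remaining terms give, among other equations,
$$\begin{aligned}
&a_1=-\lambda'-\lambda G_{z''},&&a_2=2\lambda'+\lambda(G_{z''}+C_{r'}),\\
&\lambda C_z=-a_2C_{z'},&&a_4=-a_2'-a_2C_{r'},\\
&\lambda G_z=-a_2C_r-a_3C_z-a_4',\quad&&\lambda G_{z'}=\lambda C_r-a_1'-a_3C_{z'}-a_4.
\end{aligned}\tag{25}$$

The Wronskian $\mathcal W$ of the five functionals satisfies $\mathcal W'/\mathcal W=G_{z''}+C_{r'}$. By Liouville's theorem, $\mathcal W\propto F^z/(\dot s^6\det g)$. Also
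$$\lambda\mathcal W\propto T(\delta r,\delta z,\delta z'')=\tau(dr,dz)F^z/\dot s^2.$$
Since $(\log\dot s)'=d-2(\log\varphi)'$, we obtain
$$a_2/\lambda=\chi'+2d,\qquad\chi=\log\big|\tau(dr,dz)^2F^z\varphi^{-4}\det g\big|.$$

Now separate the equation $C_z=-(\chi'+2d)C_{z'}$ by degree in $u$. Degree one gives $d_z=0$ and $\chi_s=-2d$. It follows that $\partial_zC_2$ and $C_{z'}$ are independent of $s$. By degree two, so is $d_\Sigma\chi$. Hence $d_\Sigma d=0$, and reparametrizing $s$ makes $d=\chi_s=0$.

Change $z$ so that $e^\chi\partial_z$ becomes $\partial_z$. This makes $\chi=0$. Then $a_2=a_4=0$ and $C_z=G_z=0$. Further changes $z\mapsto z+\zeta(r)$ and $r\mapsto\tilde r(r)$ give $C=c(r)z'^2+e(r)$.

Since $\dot s=J/\varphi^2$, the coefficient $\lambda$ is a constant multiple of a function on $\Sigma$. By (25), $G_{z''}=-2\lambda'/\lambda$ and $a_1=\lambda'$. At $z'=0$, the coefficient of $z''$ in the last equation of (25) gives $\lambda_z=0$.

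Put $\pi=\lambda z'$, so that $C=\tilde c\pi^2+e$. Then $\pi''=E(r,r',\pi)$, where $E$ is an odd polynomial of degree at most 3 in $(r',\pi)$. In these variables
$$\Theta=\delta r\wedge\delta\pi'-\delta r'\wedge\delta\pi+a\,\delta r\wedge\delta r',$$
and $\Theta'=0$ reads
$$E_\pi=\tilde c_r\pi^2+e_r-2\tilde c\pi a,\qquad E_{r'}=-a'.$$
As $a$ is regular at $\pi=0$, the first equation makes it linear in $(r',\pi)$. The second contains no $\pi'$, so $a=6b(r)r'$. Integrating gives (21). ∎

**Lemma A.2.** *The first integrals of (21) of the form (24) form a space of dimension at most 5. If they attain all values of $(W,\alpha,\beta,\gamma)$ at each point, then (23) holds.*

*Proof.* Put
$$k=\partial_z,\qquad X=c_r,\qquad Y=\frac{c\,\tilde c_r}{3\tilde c},\qquad E=\frac{\lambda}{8c^2}.$$
Then $c\lambda_r/\lambda=\frac12(X-3Y)$ and $cE_r/E=-\frac32(X+Y)$. The derivative of (24) vanishes if and only if
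$$\alpha=-\frac{kW}{2\lambda},\qquad\beta=-W_r,\qquad cW_r=(Y-\tfrac12k^2)W,\qquad\gamma=\big(3b+Ek(9Y-X-3k^2)\big)W,$$
$$\lambda W_{rr}=k\gamma,\qquad\gamma_r=2b_rW,\qquad k\delta=\lambda(eW_r-e_rW),\qquad\delta_r=6beW-2e\gamma.$$

Eliminating $r$-derivatives from $\lambda W_{rr}=k\gamma$ gives $(k^4+m_2k^2+m_1k+m_0)W=0$, where
$$m_2=X-\tfrac{17}5Y,\qquad m_1=-\frac{3b}{5E},\qquad m_0=\tfrac85(cY_r-XY+Y^2).$$
So the integral is determined by $W,kW,k^2W,k^3W$ and $\delta$ at one point. This proves the bound.

Under the hypothesis, $W,kW,k^2W,k^3W$ take arbitrary values. Differentiating the quartic equation in $r$ shows that the $m_i$ are constant. The equation $\gamma_r=2b_rW$ becomes
$$\big(\tfrac32k^5+(5X-3Y)k^3+\tfrac52m_1k^2+\cdots\big)W=0,$$
where the dots have lower degree in $k$. This polynomial must equal $\frac32k$ times the quartic. Comparing the coefficients of $k^3$ and $k^2$ gives $Y=-\frac53X$ and $m_1=0$.

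Hence $b=0$. Also $m_2=\frac{20}3X$ is constant, so $c$ is affine, and $\lambda\propto c^3$. Since $m_0=\frac{64}9X^2$, we have $(c\,\partial_r)^2W=X^2W$. The compatibility of the two equations for $\delta$ then reduces to
$$c^2e_{rr}+3Xc\,e_r-3X^2e=0.$$
Normalizing $c$ and solving this equation gives (23). ∎

**Lemma A.3.** *If two families (21) correspond under (22), with $(\sigma',\sigma_0')\ne0$, then (23) holds for both.*

*Proof.* Differentiating the last equation of (22) in $r$ and in $s$ gives $(\sigma'r+\sigma_0')c_r=\sigma'c$. So we may normalize in one of two ways:

- $c=\pm\frac34r$, with $\sigma_0=0$ and $\sigma$ nonconstant;
- $c=1$, with $\sigma$ constant and $\sigma_0$ nonconstant.

The coefficient of $z''$ in $z'''$ is $-2\lambda'/\lambda$. Comparing it in the two families gives $\bar\lambda(\bar r)\propto\sigma^3\lambda(r)$. Hence $\lambda\propto c^3$ and $\bar\pi\propto\sigma\pi$.

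It follows that $d^2\bar\pi/d\bar s^2\propto\sigma^{-3}(\pi''+u(s)\pi)$ for some function $u$. This expression contains no monomial $\pi^2$. In the barred equation (21), that monomial has as coefficient a nonzero multiple of $\bar b\,(\sigma'r+\sigma_0')$. So $\bar b=0$, and by symmetry $b=0$.

Finally, compare the terms of $r''$ that are free of derivatives. In the first case $\bar e(\sigma r)\propto\sigma^{-3}(e(r)+u(s)r)$, so $(e/r)_r$ is a multiple of $r^{-5}$. In the second case $\bar e(\sigma r+\sigma_0)\propto\sigma e(r)+\sigma_0''$, so $e_r$ is constant. The same conclusions hold for the barred family by symmetry. ∎
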